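\documentclass[a4paper]{amsart}
\usepackage{amsthm,enumerate,amssymb,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\diag}{diag}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\ax}{\langle\bar X\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Waring Problem for Division Algebras]{Values of Noncommutative Polynomials,\\ Division Algebras and the Waring Problem}
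\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a central simple algebra of degree $n$ over an arbitrary infinite field, for instance a division algebra, and let $f$ be a noncommutative polynomial of degree $m$. We prove that every element in the span of the values of $f$ on $\A$ is a linear combination of $3m+3$ values. In characteristic $0$ there is a version with sums and differences only. If $f$ is multilinear, then every such element is a sum of six values when $n>m/2$, and of two values when $n\ge 3\lceil m/2\rceil$. Over large fields, linear combinations of six values suffice for all $f$ and all $\A$.
\end{abstract}

\maketitle

\section{Introduction}

Waring type questions for noncommutative polynomials were raised by Bre\v sar \cite{Bre}, in analogy with those for words in simple groups, where Larsen, Shalev and Tiep \cite{LST} had shown that two values of a nontrivial word suffice in every large enough nonabelian finite simple group. In characteristic $0$, the values of a polynomial $f$ on a central simple algebra $\A$ span $0$, the center, the space $[\A,\A]$ of trace zero elements, or $\A$ \cite{BK}. The Waring problem asks how many values are needed to write down an element of this span.

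For matrix algebras much is known. Suppose that $f$ has a nonscalar value. In characteristic $0$, every trace zero matrix is a sum of a bounded number of differences of values of $f$ \cite{Bre}. Bre\v sar and \v Semrl \cite{BS1,BS2} reduced this, for complex matrices, to a linear combination of three values, and Bre\v sar and Vol\v ci\v c \cite{BV} to a single difference if the size is large compared to $f$. For multilinear $f$ and large complex matrices even one value is enough, by Vitas' recent asymptotic solution of the L'vov--Kaplansky conjecture \cite{Vit}.

These results make use of nilpotent matrices or of an algebraically closed base field, and a division algebra offers neither. For the commutator $X_1X_2-X_2X_1$ there is the theorem of Amitsur and Rowen \cite{AR} that two values suffice. For general polynomials, the survey \cite{BM} lists the case of finite dimensional division algebras as entirely open. This leads to our topic: {\em Is the number of values needed bounded in terms of $f$ alone, uniformly in the division algebra and in its center?}

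The answer is affirmative. Let $\A$ be a central simple algebra of degree $n$ over an infinite field $\FF$, and let $f$ be of degree $m$. We prove the following.
\begin{enumerate}[\rm (i)]
\item Every element of $\Span f(\A)$ is a linear combination of $3\min\{m,n\}+3$ values of $f$ (Theorem \ref{Tlin}).
\item If $\Char(\FF)=0$ and $f$ has a nonscalar value, then every element of $[\A,\A]$ is a sum of $3m(m+1)/2$ differences of values of $f$ (Theorem \ref{Tadd}).
\item If $\FF$ is a large field, for example a henselian one, then linear combinations of six values suffice, whatever $m$ and $n$ are (Theorem \ref{Tlarge}).
\item If $f$ is multilinear, then every element of $\Span f(\A)$ is a sum of six values when $n>m/2$, and a sum of two values when $n\ge 3\lceil m/2\rceil$ (Theorems \ref{Tsix} and \ref{Ttwo}).
\end{enumerate}
Thus (i) and (ii) solve the Waring problem in its classical form, in which the bound may depend on the degree of the polynomial. Statement (iv) is an analogue of the Larsen--Shalev--Tiep theorem, with an explicit linear threshold. We do not decide whether one absolute constant works for all polynomials over all fields.

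Our approach is to find \emph{linear} maps whose images consist of short combinations of values of $f$. The rank of a linear map can be computed over a splitting field, where nilpotent and block diagonal matrices are at hand. A lower bound on the rank is an open condition on the parameters, so it descends to $\A$. In Sections \ref{sec2} and \ref{sec3} these maps are commutators with values of $f$. In Section \ref{sec4} they are obtained by fixing all but one of the variables. The last section restates the multilinear result for generic matrices.

\section{Commutators with Polynomial Values}\label{sec2}

We begin with notation. Throughout, $\FF$ is an infinite field of any characteristic, and $\A$ is a central simple $\FF$-algebra of degree $n\ge2$. By $\tr$ we denote the reduced trace. The bilinear form $\tr(xy)$ is nondegenerate, and orthogonal complements will always refer to it. In particular,
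$$
[\A,\A]=\ker\tr=\FF^\perp .
$$
For $f=f(X_1,\ldots,X_d)$ in the free algebra $\FF\ax$ we write $f(\A)=\{f(a)\mid a\in\A^d\}$, and we let $\Sigma_k(f)$ be the set of all $\FF$-linear combinations of $k$ elements of $f(\A)$. We call $f$ \emph{noncentral} if $f(\A)\not\subseteq\FF$. If $f(\A)\subseteq \FF$, then $\Span f(\A)=\Sigma_1(f)$, so only noncentral polynomials are of interest.

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\FF$, and identify $\A\otimes_\FF\Omega$ with $M_n(\Omega)$. The matrix units are denoted by $E_{ij}$, and $J=\sum_{i<n}E_{i,i+1}$. Since
\begin{equation}\label{egen}
J^iE_{n1}J^j=E_{n-i,\,j+1}\qquad(0\le i,j<n),
\end{equation}
the matrices $J$ and $E_{n1}$ generate $M_n(\Omega)$. Hence so do $J$ and its transpose $J^T$.

\begin{remark}\label{Rdense}
As $\FF$ is infinite, $\A^d$ is Zariski dense in the affine space $M_n(\Omega)^d$. Therefore finitely many nonempty open subsets of $M_n(\Omega)^d$ always have a common point in $\A^d$. For the same reason, $\tr f$ vanishes (or is constant) on $\A^d$ if and only if it vanishes (or is constant) on $M_n(\Omega)^d$.
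\end{remark}

\subsection{Interpolation}
Let $p(t)\in\A[t]$ be of degree at most $k$. Since Vandermonde matrices are invertible, the values of $p$ at any $k+1$ distinct scalars span the same space as the coefficients of $p$. Together with the Leibniz rule for inner derivations, this fact is used in \cite[Section 2]{BK} to prove that $\Span f(\A)$ is a Lie ideal. We need a quantitative form of that argument.

\begin{lemma}\label{Lcomm}
Let $f$ be of degree $m$, let $k=\min\{m,n\}$, and let $b\in f(\A)$. Then $\FF b+[\A,b]\subseteq\Sigma_{k+1}(f)$.
\end{lemma}

\begin{proof}
Write $b=f(a_1,\ldots,a_d)$ and pick $z\in\A$. The polynomial
\begin{equation}\label{eder}
f\bigl(a_1+t[z,a_1],\ldots,a_d+t[z,a_d]\bigr)=b+t[z,b]+\ldots
\end{equation}
has degree at most $m$ in $t$. Hence $b$ and $[z,b]$ lie in the span of the same $m+1$ values of $f$.

Next, by the Cayley--Hamilton theorem the adjugate $\adj(1+tz)$ lies in $\A[t]$ and has degree at most $n-1$. So
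$$
q(t)=(1+tz)\,b\,\adj(1+tz)=b+t\bigl([z,b]+\tr(z)b\bigr)+\ldots
$$
has degree at most $n$. For all but finitely many $t\in\FF$ the element $g=1+tz$ is invertible, and then $q(t)$ is a scalar multiple of $f(ga_1g^{-1},\ldots,ga_dg^{-1})$. Hence $b$ and $[z,b]$ also lie in the span of the same $n+1$ values of $f$.
\end{proof}

\subsection{Three values with trivial centralizer}
Two classical results are needed. The first is Amitsur's theorem \cite[Theorem 3.2.6]{Row}: the algebra $\GM_n(\FF)$ generated by generic $n\times n$ matrices $Y_1,Y_2,\ldots$ is a domain, and its algebra of central quotients $\UD_n(\FF)$ is a division algebra of degree $n$. The second is the Gerstenhaber--Hesselink theorem \cite{Hes}: the closure of the conjugacy class of a nilpotent matrix of Jordan type $\lambda$ consists of the nilpotent matrices whose Jordan type is dominated by $\lambda$.

The use of square-zero matrices in the next lemma is suggested by \cite{Bre,BS1}.

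\begin{lemma}\label{Lcone}
Let $f$ be noncentral, and let $\C$ be the Zariski closure of the set of scalar multiples of values of $f$ on $M_n(\Omega)$. Then $\C$ contains every square-zero matrix.
\end{lemma}

\begin{proof}
The set $\C$ is closed under conjugation and under multiplication by scalars. We may take the entries of the generic matrices in $\Omega$, so that $b=f(Y_1,\ldots,Y_d)$ belongs to $\C$. As $f$ is noncentral, $b$ does not lie in the center $Z$ of $\UD_n(\FF)$. Its minimal polynomial $\mu$ over $Z$ is therefore irreducible of degree $k\ge2$.

Now $\UD_n(\FF)$ is a free module over the field $Z[b]$. Extending scalars, we see that $M_n(\Omega)\cong(\Omega^n)^n$ is a free $\Omega[t]/(\mu)$-module, with $t$ acting as $b$. By the uniqueness of invariant factors, so is $\Omega^n$. That is, $b$ is similar to a direct sum of $n/k$ copies of the companion matrix $C$ of $\mu$.

Let $D=\diag(1,\varepsilon^{-1},\ldots,\varepsilon^{1-k})$. Passing from $C$ to $\varepsilon DCD^{-1}$ multiplies the $(i,j)$ entry by $\varepsilon^{1-i+j}$. This keeps the ones below the diagonal and multiplies all other nonzero entries by positive powers of $\varepsilon$. Letting $\varepsilon$ go to $0$, we find in $\C$ a nilpotent matrix of Jordan type $(k,\ldots,k)$. This type dominates every partition of $n$ with parts at most $2$.
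\end{proof}

\begin{proposition}\label{Pthree}
Let $f$ be noncentral, and let $O$ be a nonempty open subset of $M_n(\Omega)^d$. Then there are $a^{(1)},a^{(2)},a^{(3)}\in\A^d\cap O$ such that the values $b_i=f(a^{(i)})$ satisfy
\begin{equation}\label{ethree}
[\A,b_1]+[\A,b_2]+[\A,b_3]=[\A,\A].
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be the set of triples in $M_n(\Omega)$ whose common centralizer is $\Omega$. It is defined by a lower bound on the rank of a linear map, so it is open. The matrices
$$
\sum_{i\text{ odd}}E_{i,i+1},\qquad \sum_{i\text{ even}}E_{i,i+1},\qquad E_{n1}
$$
have square zero, and the first two add up to $J$. By \eqref{egen} they form a triple in $U$, and so $U$ meets $\C^3$ by Lemma \ref{Lcone}. Being open, $U$ then contains a triple of scalar multiples of values of $f$. Dropping the scalars cannot enlarge the centralizer, so $U$ contains a triple of values of $f$.

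Thus $(b_1,b_2,b_3)\in U$ is a nonempty open condition on $(a^{(1)},a^{(2)},a^{(3)})$. By Remark \ref{Rdense} it can be satisfied with all $a^{(i)}\in\A^d\cap O$. Finally, $\tr([z,b]x)=\tr(z[b,x])$ shows that $[\A,b]^\perp$ is the centralizer of $b$, as in \cite{AR}. The left hand side of \eqref{ethree} therefore has orthogonal complement $\FF$.
\end{proof}

\section{The Waring Problem for Arbitrary Polynomials}\label{sec3}

We now derive three bounds from Proposition \ref{Pthree}. They differ in the coefficients that are allowed and in the assumptions on the field.

\subsection{Linear combinations}

\begin{theorem}\label{Tlin}
Let $\A$ be a central simple algebra of degree $n$ over an infinite field $\FF$, and let $f\in\FF\ax$ be of degree $m$. Then every element of $\Span f(\A)$ is a linear combination of $3\min\{m,n\}+3$ values of $f$.
\end{theorem}

\begin{proof}
We may assume that $f$ is noncentral. Choose $b_1,b_2,b_3$ as in Proposition \ref{Pthree}, with $\tr(b_1)\ne0$ unless $\tr f$ vanishes identically. In either case, every $u\in\Span f(\A)$ can be written as
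\begin{equation}\label{esplit}
u=\lambda b_1+u_0,\qquad \lambda\in\FF,\quad u_0\in[\A,\A].
\end{equation}
By \eqref{ethree},
$$
u\in\bigl(\FF b_1+[\A,b_1]\bigr)+[\A,b_2]+[\A,b_3].
$$
Apply Lemma \ref{Lcomm} to each of the three summands.
\end{proof}

\subsection{Sums and differences}
To get rid of the coefficients we interpolate with weights $\pm1$. We use the critical case of Vinogradov's mean value theorem \cite{Woo,BDG}. For $s=m(m+1)/2$ and every $\varepsilon>0$, it states that the system
\begin{equation}\label{evin}
x_1^j+\ldots+x_s^j=y_1^j+\ldots+y_s^j,\qquad j=1,\ldots,m,
\end{equation}
has $O(H^{s+\varepsilon})$ solutions in integers between $1$ and $H$. The counting argument below is the standard one from the Prouhet--Tarry--Escott problem.

\begin{lemma}\label{Lpte}
Let $m\ge1$ and $s=m(m+1)/2$. There are integers $x_i,y_i$ which satisfy \eqref{evin} for $j=2,\ldots,m$, but not for $j=1$.
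\end{lemma}

\begin{proof}
On $\{1,\ldots,H\}^s$ the vector of power sums of degrees $2,\ldots,m$ takes at most $\prod_{j=2}^m sH^j=s^{m-1}H^{s-1}$ values. By the Cauchy--Schwarz inequality, the equations with $j\ge2$ have at least $s^{1-m}H^{s+1}$ solutions. For large $H$ this exceeds the number of solutions of the full system.
\end{proof}

\begin{theorem}\label{Tadd}
Let $\Char(\FF)=0$ and let $f$ be noncentral of degree $m$. Then the set of all sums of $3m(m+1)/2$ elements of $f(\A)-f(\A)$ is equal to $[\A,\A]$ if $\tr f$ is constant, and to $\A$ otherwise.
\end{theorem}

\begin{proof}
For $a,h\in\A^d$ let $df_a(h)$ be the coefficient of $t$ in $f(a+th)$. It is linear in $h$. Take $s,x_i,y_i$ from Lemma \ref{Lpte} and set $c=\sum_i(x_i-y_i)\ne0$. Then
$$
df_a(h)=\sum_{i=1}^s\Bigl(f\bigl(a+c^{-1}x_ih\bigr)-f\bigl(a+c^{-1}y_ih\bigr)\Bigr).
$$
Choose $a^{(1)},a^{(2)},a^{(3)}$ as in Proposition \ref{Pthree}. If $\tr f$ is not constant, then, the characteristic being $0$, we may require that its differential is nonzero at $a^{(1)}$. Every element of the linear space $\sum_{i=1}^3 df_{a^{(i)}}(\A^d)$ is a sum of $3s$ differences. By \eqref{eder} and \eqref{ethree} this space contains $[\A,\A]$. If $\tr f$ is not constant, it also contains an element of nonzero trace, and so it equals $\A$. If $\tr f$ is constant, then all differences lie in $[\A,\A]$.
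\end{proof}

\subsection{Large fields}

\begin{definition}
A field $\FF$ is \emph{large} if on every smooth irreducible $\FF$-variety with a rational point the rational points are Zariski dense \cite{Pop}.
\end{definition}

Real closed fields, pseudo algebraically closed fields and fields with a nontrivial henselian valuation are large. In particular this covers iterated Laurent series fields, over which many of the standard examples of division algebras are constructed.

\begin{theorem}\label{Tlarge}
If $\FF$ is large, then $\Span f(\A)=\Sigma_6(f)$ for every $f\in\FF\ax$.
\end{theorem}

\begin{proof}
We may assume that $f$ is noncentral. Choose $b_1,b_2,b_3$ as in the proof of Theorem \ref{Tlin}, and write $u\in\Span f(\A)$ as in \eqref{esplit}. Consider the morphism of $\FF$-varieties
$$
\Psi(g_1,g_2,g_3,t)=\sum_{i=1}^3\bigl(g_ib_ig_i^{-1}-b_i\bigr)-tu_0
$$
into the affine space $[\A,\A]$, where the $g_i$ run through the unit group of $\A$ and $t$ through the affine line. It vanishes at $P=(1,1,1,0)$, and its differential there is
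$$
(z_1,z_2,z_3,\tau)\mapsto\sum_{i=1}^3[z_i,b_i]-\tau u_0 .
$$
By \eqref{ethree} this map is surjective, and its kernel contains a vector with $\tau=1$. Thus $\Psi^{-1}(0)$ is smooth at $P$, and $t$ does not vanish identically on the component through $P$. As $\FF$ is large, this component has a rational point with $t\ne0$. Then
$$
u=\lambda b_1+t^{-1}\sum_{i=1}^3\bigl(g_ib_ig_i^{-1}-b_i\bigr)
$$
is a linear combination of the six values $b_i$, $g_ib_ig_i^{-1}$.
\end{proof}

\section{Multilinear Polynomials}\label{sec4}

We return to an arbitrary infinite field. Suppose that $f$ is linear in $X_1$, that is,
\begin{equation}\label{elin}
f=\sum_k p_kX_1q_k,\qquad p_k,q_k\in\FF\langle X_2,\ldots,X_d\rangle.
\end{equation}
Each tuple $a=(a_2,\ldots,a_d)$ gives a linear map $\Phi_a(x)=f(x,a)$, whose image consists of values of $f$. Our goal is to show that few of these images add up to $\Span f(\A)$. We test this on block diagonal tuples over $\Omega$, although such tuples need not exist in $\A$.

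\subsection{Rectangular blocks}
Recall that $M_r(\Omega)$ satisfies no nonzero polynomial identity of degree less than $2r$ \cite[\S1.4]{Row}. The next lemma rests on the fact that a tensor product of algebras of generic matrices is a domain, cf.~\cite{KVV}. We give a proof that works in every characteristic.

\begin{lemma}\label{Lrect}
Let $f$ be as in \eqref{elin}, and let $r,s\ge1$. Suppose that $f$ contains, with a nonzero coefficient, a word $vX_1w$ such that $\deg v<2r$ and $\deg w<2s$. Then the linear map
$$
\Phi_{a,b}(x)=\sum_kp_k(a)\,x\,q_k(b)
$$
on $r\times s$ matrices is bijective for all $(a,b)$ in a nonempty open subset of $M_r(\Omega)^{d-1}\times M_s(\Omega)^{d-1}$.
\end{lemma}

\begin{proof}
We first check that $\Phi_{a,b}$ is not identically zero. Collect the terms of $f$ with $\deg v$ letters before $X_1$ and $\deg w$ letters after it. Write their sum as $\sum_j \tilde p_jX_1w_j$, where the $w_j$ are distinct words and $\tilde p_1\ne0$. These terms give a bihomogeneous component of $\Phi_{a,b}$ with respect to $(a,b)$, and it is enough to show that this component is nonzero. As $\deg\tilde p_1<2r$, there are a tuple $a$ and a linear functional $\varphi$ with $\varphi(\tilde p_1(a))\ne0$. Then $\sum_j\varphi(\tilde p_j(a))w_j$ is a nonzero polynomial of degree less than $2s$, so it is nonzero at some $b$. Hence $\sum_j\tilde p_j(a)\otimes w_j(b)\ne0$. Since $M_r(\Omega)\otimes M_s(\Omega)^{\rm op}$ is the algebra of all linear maps on $r\times s$ matrices, the claim follows.

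Next we construct a division algebra. Let $E=\FF(\xi_1,\ldots,\xi_r,\eta_1,\ldots,\eta_s)$, let $\sigma$ permute the $\xi_i$ cyclically, and let $\tau$ do the same with the $\eta_j$. Denote by $E_0$ the fixed field of $\langle\sigma,\tau\rangle$. The skew polynomial ring $E[y,z;\sigma,\tau]$, with $yz=zy$, is a domain and a finite module over its center $E_0[y^r,z^s]$. Its algebra of central quotients is therefore a division algebra over $L=E_0(y^r,z^s)$. It equals $\B_1\otimes_L\B_2$, where $\B_1$ is the cyclic algebra of degree $r$ generated by $E^\tau$ and $y$, and $\B_2$ is the cyclic algebra of degree $s$ generated by $E^\sigma$ and $z$.

Embed $L$ into $\Omega$ over $\FF$. By Remark \ref{Rdense}, $\B_1$ is Zariski dense in $M_r(\Omega)$ and $\B_2^{\rm op}$ is Zariski dense in $M_s(\Omega)$. Hence $\Phi_{a,b}\ne0$ for some tuples $a$ in $\B_1$ and $b$ in $\B_2^{\rm op}$. For these tuples $\Phi_{a,b}$ is a nonzero element of the division algebra $\B_1\otimes_L\B_2$, and so it is invertible. Finally, invertibility is an open condition.
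\end{proof}

\subsection{Sums of six values}

\begin{lemma}\label{Lfive}
Let $r=\lfloor n/2\rfloor$. There are $r$-dimensional subspaces $U_1,\ldots,U_5$ of $\Omega^n$ such that only scalar matrices leave all of them invariant.
\end{lemma}

\begin{proof}
Write $\Omega^n=V_1\oplus V_2$ with $\dim V_1=r$. If $n=2r$, identify both summands with $\Omega^r$ and take $V_1$, $V_2$ and the graphs of the $r\times r$ matrices $1$, $J$ and $J^T$. A matrix preserving these subspaces has the form $\diag(x,x)$, where $x$ commutes with $J$ and $J^T$. So it is scalar.

If $n=2r+1$, identify $V_1$ and $V_2$ with the spaces of polynomials in $t$ of degree at most $r-1$ and at most $r$, respectively. Let $\iota:V_1\to V_2$ be the inclusion and let $\iota':V_1\to V_2$ be multiplication by $t$. Take $V_1$, $\iota V_1$, $\iota'V_1$ and the graphs of $\iota$ and $\iota'$. Since $\iota V_1+\iota'V_1=V_2$, a matrix preserving these subspaces has the form $\diag(x_1,x_2)$ with $x_2\iota=\iota x_1$ and $x_2\iota'=\iota'x_1$. By induction, $x_2(t^i)=t^ix_2(1)$ for $i\le r$. The case $i=r$ shows that $x_2(1)$ is a constant, and so the matrix is scalar.
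\end{proof}

By the Amitsur--Levitzki theorem, the range $m<2n$ in the next result is exactly the one in which $\A$ has no multilinear identities of degree $m$.

\begin{theorem}\label{Tsix}
Let $\A$ be a central simple algebra of degree $n$ over an infinite field $\FF$, and let $f\ne0$ be multilinear of degree $m<2n$. Then $\Span f(\A)$ is $[\A,\A]$ or $\A$, and each of its elements is a sum of six values of $f$.
\end{theorem}

\begin{proof}
Put $r=\lfloor n/2\rfloor$, $s=n-r$ and $j=\min\{m-1,2r-1\}$. Then $j<2r$ and $m-1-j<2s$. Take a word occurring in $f$ and rename the variables so that its $(j+1)$-th letter is $X_1$. Then Lemma \ref{Lrect} applies.

For a subspace $U\subseteq\Omega^n$ let
$$
\cN_U=\{x\in M_n(\Omega)\mid x\Omega^n\subseteq U,\ xU=0\}.
$$
Its orthogonal complement consists of the matrices that leave $U$ invariant. Suppose that $\dim U=r$. With respect to $U$ and a complement of $U$, the space $\cN_U$ is the upper right $r\times s$ block. For a block diagonal tuple $c=\diag(a,b)$, the map $\Phi_c$ acts on this block as $\Phi_{a,b}$. So by Lemma \ref{Lrect} the image of $\Phi_c$ contains $\cN_U$ for a suitable $c$. Choose such tuples $c_1,\ldots,c_5$ for the subspaces from Lemma \ref{Lfive}. That lemma says that $\sum_i\cN_{U_i}=\Omega^\perp$, which has dimension $n^2-1$.

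Let $N=n^2-1$ if $\tr f$ vanishes identically, and let $N=n^2$ otherwise. In the second case choose $c_6$ with $\tr\circ\,\Phi_{c_6}\ne0$, and in the first case choose $c_6$ arbitrarily. The linear map
$$
(x_1,\ldots,x_6)\mapsto\sum_{i=1}^6\Phi_{c_i}(x_i)
$$
then has rank at least $N$. This is an open condition on $c_1,\ldots,c_6$, so by Remark \ref{Rdense} it holds for some tuples with entries in $\A$. For these tuples the map is defined over $\FF$, and it has the same rank over $\FF$ as over $\Omega$. Its image in $\A$ lies in $\Span f(\A)$, which in turn lies in the $N$-dimensional space $[\A,\A]$ or $\A$, respectively. Hence the three spaces coincide.
\end{proof}

\subsection{Sums of two values}
We now use three blocks instead of two. For $j\in\mathbb Z/3\mathbb Z$ let $V_j$ be the span of the standard basis vectors $e_i\in\Omega^n$ with $i\equiv j\pmod 3$. Let
$$
\cL=\bigoplus_j\Hom(V_j,V_j),\qquad \M=\bigoplus_{j\ne j'}\Hom(V_{j'},V_j).
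$$
Thus $M_n(\Omega)=\cL\oplus\M$ and $\M^\perp=\cL$.

\begin{lemma}\label{Llevi}
There is an invertible matrix $g$ such that $\M+g\M g^{-1}=\Omega^\perp$.
\end{lemma}

\begin{proof}
We have to find $g$ with $\cL\cap g\cL g^{-1}=\Omega$. Let $\pi$ be the projection onto $\M$ along $\cL$, and let $g_t=1+t(J+J^T)$. Consider
$$
T_t:\cL\to\M,\qquad T_t(x)=t^{-1}\pi\bigl(g_t^{-1}xg_t\bigr).
$$
This map depends rationally on $t$ and is regular at $t=0$, where $T_0(x)=[x,J]+[x,J^T]$. The first commutator maps each $V_j$ into $V_{j-1}$, and the second maps it into $V_{j+1}$. Hence $T_0(x)=0$ forces both to vanish, and then $x$ is scalar. Consequently, $\dim\ker T_t\le1$ for all but finitely many $t$. For $t\ne0$ this kernel is $\cL\cap g_t\cL g_t^{-1}$.
\end{proof}

\begin{theorem}\label{Ttwo}
Let $\A$ be a central simple algebra of degree $n$ over an infinite field $\FF$. Let $f\ne0$ be a polynomial of degree $m$ which is linear in $X_1$, for example a multilinear one. If $n\ge3\lceil m/2\rceil$, then $\Span f(\A)$ is $[\A,\A]$ or $\A$, and
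$$
\Span f(\A)=f(\A)+f(\A).
$$
More precisely, $\Span f(\A)=\Phi_a(\A)+\Phi_{a'}(\A)$ for all pairs $(a,a')$ of tuples in $\A$ that lie in a certain nonempty open subset of $M_n(\Omega)^{2(d-1)}$.
\end{theorem}

\begin{proof}
For every $j$ we have $2\dim V_j\ge2\lfloor n/3\rfloor\ge m$. Thus Lemma \ref{Lrect} applies to each of the six blocks $\Hom(V_{j'},V_j)$, $j\ne j'$. It follows that the image of $\Phi_a$ contains $\M$ for all $a$ in a nonempty open subset of $\cL^{d-1}$.

In the notation of \eqref{elin}, put $h=\sum_kq_kp_k$. As in \cite[Section 4]{BK}, $f-hX_1$ is a sum of commutators, so
$$
\tr\Phi_a(x)=\tr\bigl(h(a)x\bigr).
$$
If $h=0$, then $\tr f$ vanishes identically, and we put $N=n^2-1$. If $h\ne0$, we put $N=n^2$. In this case $h$ has degree less than $m$, so it is not an identity of $\Hom(V_0,V_0)$, and we may require in addition that $h(a)\ne0$.

Take $g$ from Lemma \ref{Llevi} and set $a'=gag^{-1}$. The image of $\Phi_{a'}$ contains $g\M g^{-1}$. Therefore the linear map $(x,x')\mapsto\Phi_a(x)+\Phi_{a'}(x')$ has rank at least $N$. The pairs $(a,a')$ with this property form a nonempty open subset of $M_n(\Omega)^{2(d-1)}$. We conclude as in the proof of Theorem \ref{Tsix}.
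\end{proof}

For algebras of large degree this sharpens Theorem \ref{Tlin}: only the degree of $f$ in a single variable matters.

\begin{corollary}
Let $f\in\FF\ax$ have degree $m$, and degree $k\ge1$ with respect to $X_1$. If $n\ge3\lceil m/2\rceil$, then $\Span f(\A)=\Sigma_{2k+2}(f)$.
\end{corollary}

\begin{proof}
Let $X_0$ be a new variable, and let $f'$ be the coefficient of $t$ in $f(X_1+tX_0,X_2,\ldots,X_d)$. It is linear in $X_0$ and of degree at most $m$. It is nonzero in every characteristic, since different occurrences of $X_1$ in the words of $f$ yield different words of $f'$. By Theorem \ref{Ttwo} there are $a,a'\in\A^d$ such that
$$
[\A,\A]\subseteq f'(\A,a)+f'(\A,a'),
$$
and we may require that $\tr f(a)\ne0$ unless $\tr f$ vanishes identically. Each element of $\Span f(\A)$ is then of the form $\lambda f(a)+f'(x,a)+f'(x',a')$. By interpolation, both $\lambda f(a)+f'(x,a)$ and $f'(x',a')$ lie in $\Sigma_{k+1}(f)$.
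\end{proof}

\section{Algebra of generic matrices}

Since no assumption was made on the center apart from its being infinite, Theorems \ref{Tlin}, \ref{Tsix} and \ref{Ttwo} apply to the generic division algebra $\UD_n(\FF)$, and so does Theorem \ref{Tadd} in characteristic $0$. The tuples occurring in our decompositions can thus be given by rational formulas. We record this for Theorem \ref{Ttwo}.

\begin{corollary}
Let $f\ne0$ be multilinear of degree $m$, and let $n\ge3\lceil m/2\rceil$. For every $u\in\GM_n(\FF)$ with $\tr(u)=0$ there are a nonzero central element $c\in\GM_n(\FF)$ and $r_i,r_i'\in\GM_n(\FF)$ such that
$$
c^m u=f(r_1,\ldots,r_m)+f(r_1',\ldots,r_m').
$$
\end{corollary}

\begin{proof}
By Theorem \ref{Ttwo}, $u=f(a)+f(a')$ for some tuples $a,a'$ in $\UD_n(\FF)$. Write their entries with a common central denominator, $a_i=c^{-1}r_i$ and $a_i'=c^{-1}r_i'$, and use multilinearity.
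\end{proof}

\end{document}
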